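\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}

\title{Uniformization of unimodular planar graphs\\ with any number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

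\begin{abstract}
Which geometry fits a unimodular random planar graph that cannot be drawn in the plane without accumulation points? We show that the M\"obius geometry of the sphere always does. Every unimodular random triangulation of a planar surface with finite expected degree has a circle packing, and a conformal embedding, that is unimodular up to M\"obius transformations and fills a circle domain. An end becomes a disc if it is transient, and a point otherwise. This is an invariant form of the uniformization conjectures of Koebe and of He and Schramm, with no restriction on the ends. The main tool is a unimodular version of the Ahlfors finiteness theorem. As a consequence, every unimodular random planar graph of finite expected degree is the contact graph of a unimodular circle packing.
\end{abstract}

\section{Introduction}

A unimodular random planar graph (URPG) looks statistically the same from each of its vertices \cite{AL}, and one would like to draw it so that the picture has the same property. For one-ended triangulations there is a canonical way to do this. By the theorem of He and Schramm \cite{HS93}, such a triangulation has a circle packing that fills the plane or a disc, and the packing is unique up to M\"obius transformations. Uniqueness makes the packing unimodular. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR16,AHNR18} showed that invariant amenability decides between the two cases. Benjamini and Tim\'ar \cite{BT} constructed embeddings of one-ended URPG's in the Euclidean or hyperbolic plane. Tim\'ar and T\'oth \cite{TT} obtained unimodular and isometry-invariant embeddings for all URPG's of finite expected degree that have a locally finite planar embedding.

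Many graphs have no such embedding. An example is the product of an edge with the $3$-regular tree. In the periodic case, the theory of Kleinian groups tells us what to do with them. Call a domain in the Riemann sphere $\Ch$ a \emph{circle domain} if every component of its complement is a point or a closed round disc. Koebe and Maskit \cite{Mas75} showed that a regular planar cover of a closed Riemann surface can be realized as a circle domain, with the deck group acting by M\"obius transformations. This suggests two questions.
\begin{enumerate}
\item Does every URPG have a drawing on the sphere that is unimodular up to M\"obius transformations?
\item Can the drawing be made to fill a circle domain, and which ends then become discs?
\end{enumerate}
We answer both for all URPG's of finite expected degree.

The existence and uniqueness theorems of \cite{HS93}, for conformal maps and for circle packings, hold when there are countably many ends. A unimodular graph with more than two ends has uncountably many, so these theorems cover only the one- and two-ended cases. For arbitrary domains, the existence of a conformal map onto a circle domain is Koebe's conjecture, a proof of which was recently announced in \cite{OAI}. We do not use it, and it does not by itself answer our questions. With uncountably many ends, uniqueness can fail (see the survey \cite{Nta}). One then has to choose among the solutions without reference to the root, and on a non-amenable graph this cannot be done by averaging. We also mention that M\"obius transformations cannot be replaced by isometries for circle packings, even in the one-ended case \cite{Khe}.

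\subsection{Our main results}

Let $T$ be an infinite simplicial triangulation of a planar surface $X$. Gluing equilateral triangles turns $X$ into a Riemann surface. A \emph{realization} of $T$ is either a conformal embedding of $X$ in $\Ch$, or a circle packing of $T$. It fills a domain $\Omega$, which is the image of the embedding or the carrier of the packing. The components of $\Ch\setminus\Omega$ correspond to the ends of $T$. We call them simply \emph{components}, and a component is \emph{nondegenerate} if it is not a point. A random realization is \emph{unimodular} if $T$, decorated with the realization up to M\"obius transformations, satisfies the Mass Transport Principle.

Let $G$ be the dual graph of $T$. An end $\xi$ is \emph{transient} if there is a random ray $\gamma$ in $G$, with a fixed starting point, that converges to $\xi$ almost surely and satisfies $\sum_e\P[e\in\gamma]^2<\infty$. If $T$ has one end, this just says that $G$ is transient.

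\begin{theorem}\label{thm:main}
Let $T$ be a unimodular random triangulation of a planar surface, with finite expected degree. Then $T$ has a unimodular circle packing whose carrier is a circle domain, and a unimodular conformal embedding onto a circle domain. In both cases the component of an end is a disc if the end is transient, and a point otherwise.
\end{theorem}

The proof rests on a structure theorem for arbitrary unimodular realizations. For a nondegenerate component $K$, the set $U_K=\Ch\setminus K$ is a simply connected domain. We write $A_K$ for its hyperbolic area measure. We root $T$ at a triangle $o$, as explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:finite}
Let $T$ be as above. Every unimodular realization of $T$ has the following properties.
\begin{enumerate}
\item[(a)] Almost surely there are only countably many nondegenerate components. Suppose that numbers $p_K(z,f)\ge0$ are defined equivariantly for nondegenerate components $K$, points $z\in U_K$ and triangles $f$, with $\sum_f p_K(z,f)\le1$. Then
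\[\E\sum_K\int_{U_K}p_K(z,o)\,dA_K(z)\le3\pi.\]
\item[(b)] Almost surely, a component is nondegenerate if and only if its end is transient.
\item[(c)] Suppose that an equivariant rule selects one closed round disc in each of some components. Then almost surely these components are equal to the selected discs.
\end{enumerate}
\end{theorem}

Part (a) says that the hyperbolic planes $U_K$ together have bounded area per triangle, however the area is shared out. It is a counterpart of the finiteness theorem of Ahlfors \cite{Ahl} and the area inequality of Bers \cite{Ber}. Part (b) is an end-by-end version of the criterion of He and Schramm \cite{HS95} relating hyperbolicity to transience.

For graphs that are not given with a triangulation we obtain the following.

\begin{corollary}\label{cor:graphs}
Every infinite simple URPG with finite expected degree is the contact graph of a circle packing on $\Ch$ that is unimodular up to M\"obius transformations. It also has a drawing, unimodular in the same sense, that is locally finite in a circle domain.
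\end{corollary}

To prove Theorem~\ref{thm:main}, we approximate $T$ by planar covers of closed surfaces, using Ishikura's recent theorem that URPG's are sofic \cite{Ish}. We uniformize these covers and take a limit. A limit of circle domains need not be a circle domain: discs may shrink away, and small components may merge into a continuum. Theorem~\ref{thm:finite} reduces the problem to showing that one disc survives at every transient end. If it did not, planar separators would cut the graph near that end into small finite parts, and this contradicts the isoperimetric inequality in $U_K$.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. In Section~\ref{sec:cut} we cut the surface along nested cycles, and in Section~\ref{sec:area} we prove Theorem~\ref{thm:finite}. The periodic approximations are built in Section~\ref{sec:approx}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:round}, and Corollary~\ref{cor:graphs} in Section~\ref{sec:graphs}.

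\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodular triangulations}

The surface $X$ is oriented (at random, if no orientation is given) and homeomorphic to a domain in $\Ch$. The dual $G$ is a cubic graph drawn in $X$, and we identify its vertices with the triangles of $T$. The closed face of $G$ around a vertex $v$ of $T$ is the \emph{polygon} of $v$. Distances between triangles are measured in $G$, and $B(f,r)$ denotes a ball in $G$. The ends of $X$, $T$ and $G$ are the same.

Suppose that $T$ is unimodular with finite expected degree. Bias by the degree of the root and move the root to a uniform incident triangle $o$. Then $(G,o)$ is unimodular, and the operation can be reversed. We always use this rooting. The Mass Transport Principle (MTP) then reads
\[\E\sum_f m(o,f)=\E\sum_f m(f,o)\]
for every nonnegative equivariant function $m$ of two triangles. Here \emph{equivariant} means measurable, independent of the root, and compatible with isomorphisms and M\"obius transformations. An equivariant rule may use any random decoration that keeps $(G,o)$ unimodular. We use i.i.d.\ labels to break ties, and to number the sides of each triangle in cyclic order.

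\subsection{Realizations}

A \emph{circle packing} of $T$ is a family of closed round discs with disjoint interiors, one for each vertex, such that the discs of adjacent vertices are tangent. We use the following standard facts, for which \cite{Nac} is a general reference. The three discs of a triangle $f$ bound an interstice that contains no disc. The \emph{carrier} $\Omega$ is the union of the discs and these interstices, and it is a domain homeomorphic to $X$. Non-adjacent discs are disjoint. The interstice of $f$ is an ideal triangle in the \emph{dual disc} of $f$, whose boundary passes through the three points of tangency. The closed dual discs lie in $\Omega$ and have disjoint interiors. We take all realizations to be orientation preserving.

In both kinds of realization, a triangle $f$ has an open \emph{cell} $\cell(f)\subset\Omega$ and three \emph{marked points}, and $G$ is drawn in $\Omega$.
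\begin{itemize}
\item In a conformal embedding, these are the images of the open triangle, of the midpoints of its sides, and of the segments joining its center to these midpoints.
\item In a packing, they are the interstice, the points of tangency, and the geodesics of the dual disc joining the center of the interstice to these points.
\end{itemize}
In either case the cells are disjoint and the polygons tile $\Omega$. To \emph{normalize at $f$} is to apply the M\"obius transformation that sends the marked points of $f$ to $0,1,\infty$. We encode a realization up to M\"obius transformations by recording at each triangle $f$ its restriction to $f$ and the neighbors of $f$, normalized at $f$. Diameters in $\Ch$ are spherical.

\begin{lemma}\label{lem:discs}
There is an absolute constant $M$ such that in any realization each edge of $G$ can be covered by at most $M$ closed round discs contained in $\Omega$, with no point lying in more than $M$ of all these discs. In particular, for every $\varepsilon>0$ only finitely many edges have diameter greater than $\varepsilon$.
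\end{lemma}

\begin{proof}
In a packing, use the dual discs of the two endpoints. In the conformal case, an edge $e$ lies at a definite distance from the boundary of the open rhombus $R_e$ formed by its two triangles. Cover $e$ by a bounded number of flat discs of a small fixed radius. By Koebe's distortion theorem, the image of each lies in a closed round disc inside the image of $R_e$. Every point lies in at most three rhombi. In both cases the discs have finite total area, so the squared diameters of the edges are summable.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $T$ be a simplicial triangulation of the sphere or of a planar surface. For each $n$, take discs with disjoint interiors indexed by a vertex set $V_n$, where $V_n\uparrow V(T)$. Suppose that the distance between the discs of any two adjacent vertices tends to $0$, and that the three discs of some triangle converge to discs of positive radius. Then a subsequence converges to a circle packing of $T$.
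\end{lemma}

\begin{proof}
Along a subsequence, every disc converges to a disc or a point. Let $Z$ be a connected component of the set of vertices whose limit is a point. All of $Z$ has the same limit point, and this point lies in the limit disc of every neighbor of $Z$. At most two discs with disjoint interiors can share a point. So at most two vertices separate $Z$ from a vertex of the given triangle. This is impossible, since $T$ is $3$-connected.
\end{proof}

\begin{lemma}\label{lem:point}
In any realization, the component of a transient end is nondegenerate.
\end{lemma}

\begin{proof}
Suppose that the component is a point $x$, and let $\Delta_r$ be the disc of radius $r$ around $x$. Put $\sigma_r(e)=r^{-1}\sum_b\diam(b\cap\Delta_r)$, where $b$ runs over the discs covering $e$ in Lemma~\ref{lem:discs}. For a round disc $b$, the area of $b\cap\Delta_{2r}$ is at least a constant times $\diam(b\cap\Delta_r)^2$. Hence $\sigma_r$ is bounded in $\ell^2$. For each $e$ we have $\sigma_r(e)=0$ when $r$ is small, so $\sigma_r\to0$ weakly in $\ell^2$. But a ray that starts outside $\Delta_r$ and converges to $x$ has $\sigma_r$-length at least $1$. For the random ray $\gamma$ this gives $\sum_e\P[e\in\gamma]\sigma_r(e)\ge1$ for all small $r$, a contradiction.
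\end{proof}

\subsection{Results from the literature}

\begin{fact}[Ishikura \cite{Ish}]\label{fact:sofic}
Every URPG is a Benjamini--Schramm limit of finite graphs.
\end{fact}

Marks from a finite set, and the numbering of the sides of the triangles, can be encoded by subdividing edges and attaching finite trees. This preserves planarity, so Fact~\ref{fact:sofic} also holds for $G$ with such marks.

Let $S$ be a closed oriented surface and $\C$ a finite family of disjoint simple closed curves on it. Let $\widetilde S$ be the regular cover defined by the normal closure of $\C$ in $\pi_1(S)$, and let $\Gamma$ be its deck group. The surface $\widetilde S$ is planar. Its \emph{pieces} are the components of the complement of the lifted curves. The \emph{genus} of a piece $Y$ is the genus of its image in $S$. The stabilizer $\Gamma_Y$ is isomorphic to the fundamental group of the closed surface of that genus.

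\begin{fact}[Koebe, Maskit; \cite{Mas75} and {\cite[Chapter X]{Mas88}}]\label{fact:maskit}
If $S$ is a Riemann surface, then $\widetilde S$ has a conformal embedding in $\Ch$ with the following properties. The group $\Gamma$ acts by M\"obius transformations, $\Gamma_Y$ is a cocompact Fuchsian group for every piece $Y$ of genus at least $2$, and every parabolic element stabilizes a piece of genus $1$. This embedding is unique up to M\"obius transformations.
\end{fact}

\begin{fact}[Koebe's lemma; Bagemihl and Seidel \cite{BS}]\label{fact:arcs}
Let $h$ be meromorphic in the unit disc $\D$ and omit three values. Let $\alpha_n\subset\D$ be arcs that leave every compact set and whose Euclidean diameters are bounded away from $0$. If the sets $h(\alpha_n)$ converge to a point, then $h$ is constant.
\end{fact}

\begin{fact}[Lipton and Tarjan \cite{LT}]\label{fact:sep}
For every $\varepsilon>0$ there is an $N$ such that every finite planar graph can be split into connected parts of at most $N$ vertices by deleting at most an $\varepsilon$ fraction of its vertices.
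\end{fact}

We also use two standard facts about networks. A transient graph carries a random ray $\gamma$ with $\sum_e\P[e\in\gamma]^2<\infty$ \cite[Section 3.1]{LP}. The uniform spanning tree of a recurrent unimodular graph of bounded degree has at most two ends \cite[Theorem 6.2 and Proposition 7.1]{AL}.

\section{Cutting the surface along nested cycles}\label{sec:cut}

A cycle of $G$ splits the vertices of $T$ into two \emph{sides}. Two cycles are \emph{nested} if a side of one is contained in a side of the other.

A family of pairwise nested cycles of bounded length can be drawn as disjoint simple closed curves in $X$. Indeed, the cycles crossing an edge $uv$ of $T$ are linearly ordered by inclusion of their sides containing $u$. Place the crossing points on $uv$ in this order, and join them inside each triangle by arcs cutting off its vertices. The orders on the three sides of a triangle are compatible, so the arcs are disjoint. The \emph{length} $|\gamma|$ of a curve $\gamma$ in general position is the number of times it crosses an edge of $T$.

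The next lemma adapts the cut-and-paste argument behind Maskit's planarity theorem. A closely related statement for tracks is proved in \cite{Ish}.

\begin{lemma}\label{lem:nested}
There is an equivariant sequence $\N_1\subset\N_2\subset\cdots$ of families of pairwise nested cycles of $G$ with the following properties. The cycles in $\N_\ell$ have length at most $\ell$, and every closed walk of length at most $\ell$ lies in the normal closure of $\N_\ell$ in $\pi_1(X)$.
\end{lemma}

\begin{proof}
Call a cycle \emph{primitive} if it is not in the normal closure of the shorter closed walks. To obtain $\N_\ell$ from $\N_{\ell-1}$, go through the primitive cycles of length $\ell$ in the order of i.i.d.\ labels, and keep each one that is nested with all cycles kept so far. This is well defined, since each cycle meets boundedly many others of the same length.

Let $H$ be the normal closure of $\N_\ell$. By induction it contains all closed walks shorter than $\ell$, and hence all closed walks of length $\ell$ that are not cycles. Suppose that some simple closed curve $\gamma$ with $|\gamma|\le\ell$ is not in $H$. Choose it to cross the curves of $\N_\ell$ as few times as possible. If it crosses none, then the triangles it visits form a primitive cycle of length $\ell$ that is nested with all of $\N_\ell$. This cycle would have been kept, a contradiction.

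So $\gamma$ crosses some $C\in\N_\ell$, and by planarity it does so at least twice. Some arc $Q$ of $C\setminus\gamma$ has $|Q|\le|C|/2$. Its endpoints cut $\gamma$ into arcs $P_1$ and $P_2$. If $|P_i|<|Q|$, then $C$ is the product of the two shorter loops formed by $P_i$ with $Q$ and with $C\setminus Q$. This is impossible, since $C$ is primitive. Hence the simple closed curves $P_1\cup Q$ and $P_2\cup Q$ have length at most $|\gamma|$. After pushing $Q$ slightly off $C$, each has fewer crossings than $\gamma$. So both lie in $H$, and then so does $\gamma$, a contradiction.
\end{proof}

Fix $\ell$. The curves of $\N_\ell$ cut $X$ into \emph{pieces}. Every curve separates $X$, so the pieces are the nodes of a tree whose edges are the curves.

Now fix a realization and a piece $Y$. Each boundary curve of $Y$ corresponds to a cycle of $G$, which is a Jordan curve in $\Ch$. The closed Jordan domain on the side away from $Y$ is a \emph{hole} of $Y$. The \emph{tiles} of $Y$ are its holes and the polygons of the vertices of $T$ that lie in $Y$. They have disjoint interiors and form a locally finite tiling of a domain $U_Y\supset\Omega$. The complement of $U_Y$ is the union of the components that lie in no hole. We say that these components \emph{belong to} $Y$.

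A vertex of $G$ that lies on three tiles is a \emph{corner} of $Y$. This happens exactly when $Y$ is the median, in the tree of pieces, of the pieces containing the three vertices of that triangle. Therefore
\begin{equation}\label{eq:median}
\text{each triangle is a corner of exactly one piece.}
\end{equation}

\begin{lemma}\label{lem:piece}
For every $\ell$, each nondegenerate component $K$ belongs to exactly one piece $Y_\ell(K)$. The sets $\Ch\setminus U_{Y_\ell(K)}$ decrease to $K$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Orient each edge of the tree of pieces towards the side containing $K$. Every node has at most one outgoing edge. So either there is a unique sink, which is the required piece, or there is an infinite directed path. In the second case, infinitely many cycles of length at most $\ell$ separate $K$ from a fixed polygon. Their diameters tend to $0$ by Lemma~\ref{lem:discs}. This is impossible, since both $K$ and the polygon have positive diameter.

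The set $\Ch\setminus U_{Y_\ell(K)}$ is the union of the components that no cycle of $\N_\ell$ separates from $K$. For a component $K'\ne K$, the winding number around $K'$ in $\Ch\setminus K$ is a nonzero homomorphism on $\pi_1(\Omega)$. By Lemma~\ref{lem:nested} it is nonzero on some cycle of $\bigcup_\ell\N_\ell$, and this cycle separates $K'$ from $K$.
\end{proof}

\section{The complement of a unimodular realization}\label{sec:area}

In this section we fix a unimodular realization and prove Theorem~\ref{thm:finite}. The letter $K$ always denotes a nondegenerate component.

\subsection{The area of the pieces}

We bound area by straightening the tiles, in the manner of Thurston. The bound does not depend on $\ell$, because of \eqref{eq:median}.

\begin{lemma}\label{lem:area}
Fix $\ell$, and let $Y$ run over the pieces to which some nondegenerate component belongs. Let $A_Y$ be the hyperbolic area measure of $U_Y$. If $p_Y(z,f)\ge0$ is equivariant and $\sum_fp_Y(z,f)\le1$, then
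\[\E\sum_Y\int_{U_Y}p_Y(z,o)\,dA_Y(z)\le3\pi.\]
\end{lemma}

\begin{proof}
Fix such a piece $Y$. Every tile has a corner, since otherwise two tiles would cover the sphere. The corners cut the union of the tile boundaries into paths, which we call \emph{branches}. A branch is either a single edge between two polygons or part of the boundary of a hole, so it has at most $\ell$ edges. By Lemma~\ref{lem:discs}, only finitely many branches have diameter above any given positive number.

Let $h:\D\to U_Y$ be a universal covering map. The tiles are simply connected, so they lift to a locally finite tiling of $\D$. Call a lifted branch \emph{large} if its Euclidean diameter is at least $1/10$. A single branch has finitely many large lifts, since its lifts have the same hyperbolic diameter and leave every compact set. If infinitely many branches had a large lift, we could choose a sequence of large lifts whose images under $h$ converge to a point. This contradicts Fact~\ref{fact:arcs}. So there are finitely many large lifted branches.

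For a tile $F$ with $j(F)$ corners, take the hyperbolic convex hull of the corners of a lift of $F$, and let $Q(F)$ be its image under $h$. Then $A_Y(Q(F))\le\pi j(F)$. We claim that the sets $Q(F)$ cover every point $z\in U_Y$ that is not on $G$.

Choose $h$ with $h(0)=z$. Take finitely many lifted tiles whose union contains, in its interior, the disc $\{|w|\le1/2\}$ and all large lifted branches. The sum of their oriented boundaries winds once around $0$. After cancellation, it consists of branches that are not large and lie outside $\{|w|\le1/2\}$. Each of these lies, together with the hyperbolic geodesic joining its endpoints, in a Euclidean disc that misses $0$. So replacing all branches by geodesics does not change the total winding number. Hence the straightened boundary of some lifted tile passes through $0$ or winds around it. The convex hull of its corners then contains $0$, which proves the claim.

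For a corner $f$ of $Y$, let $q_Y(f,z)$ be the sum of $\mathbf 1_{Q(F)}(z)/j(F)$ over the three tiles $F$ at $f$. Put $q_Y(f,z)=0$ for other triangles. Then $\sum_fq_Y(f,z)\ge1$ for almost every $z\in U_Y$, and $\int q_Y(f,z)\,dA_Y(z)\le3\pi$. Send the mass
\[m(f,g)=\sum_Y\int_{U_Y}q_Y(f,z)\,p_Y(z,g)\,dA_Y(z)\]
from $f$ to $g$. By \eqref{eq:median}, each triangle sends at most $3\pi$. The root receives at least $\sum_Y\int p_Y(z,o)\,dA_Y(z)$. The MTP finishes the proof.
\end{proof}

\subsection{The area of the components}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
Write $Y_\ell$ for $Y_\ell(K)$. Since $U_{Y_\ell}\subset U_K$, the Schwarz lemma gives $A_K\le A_{Y_\ell}$ on $U_{Y_\ell}$.

First apply Lemma~\ref{lem:area} with $p_Y(z,f)=\mathbf 1_{\cell(f)}(z)$. By Lemma~\ref{lem:piece}, any finitely many nondegenerate components belong to distinct pieces when $\ell$ is large. Hence
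\[\sum_KA_K(\cell(o))\le\liminf_{\ell\to\infty}\sum_YA_Y(\cell(o)),\]
and the right side is almost surely finite by Fatou's lemma. Let $\lambda_K$ be the hyperbolic density of $U_K$ with respect to the spherical metric. If $\diam K\ge\varepsilon$, then $K$ contains three points at mutual distance at least $\varepsilon/2$, so $\lambda_K\ge c(\varepsilon)>0$. It follows that only finitely many components have diameter at least $\varepsilon$. In particular, only countably many are nondegenerate.

Now let $p_K$ be given. For a piece $Y$ and $z\in U_Y$, suppose that among the nondegenerate components belonging to $Y$ there is a unique $K$ maximizing $\lambda_K(z)$. Then put $p_Y(z,f)=p_K(z,f)$. Otherwise put $p_Y(z,f)=0$.

Fix $K$ and $z\in U_K$. By Lemma~\ref{lem:piece}, $z\in U_{Y_{\ell_0}}$ for some $\ell_0$. The components $K'$ belonging to $Y_{\ell_0}$ stay at a positive distance from $z$. So those with $\lambda_{K'}(z)\ge\lambda_K(z)$ have diameters bounded below, and there are finitely many of them. For large $\ell$, none of them except $K$ belongs to $Y_\ell$, and then $K$ is the unique maximizer for $(Y_\ell,z)$. The inequality follows from Lemma~\ref{lem:area} and Fatou's lemma.
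\end{proof}

If $W\supset\Omega$ is a simply connected hyperbolic domain, with distance $d_W$ and area measure $A_W$, define
\begin{equation}\label{eq:alloc}
p^W(z,f)=\frac{\int_{\cell(f)}e^{-2d_W(z,w)}\,dA_W(w)}{\sum_g\int_{\cell(g)}e^{-2d_W(z,w)}\,dA_W(w)},\qquad z\in W.
\end{equation}
The denominator is at most $\int_We^{-2d_W(z,w)}\,dA_W(w)$, which is a finite constant. So $\sum_fp^W(z,f)=1$, and for each $f$ the function $p^W(\cdot,f)$ is bounded away from $0$ on compact subsets of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(c)]
Let $D\subset K$ be the selected disc, and let $W=\Ch\setminus D$, which contains $U_K$. Apply part (a) with $p_K=p^W$, and with $p_K=0$ if no disc is selected. We get $\int_{U_K}p^W(z,o)\,dA_K(z)<\infty$ almost surely.

If $K\ne D$, then the connected set $W$ meets both $K$ and $\Omega$, so it contains a point $x\in\partial K$. Take points of $U_K$ tending to $x$. By Koebe's distortion theorem, the hyperbolic unit balls of $U_K$ around them shrink to $x$. Hence every neighborhood of $x$ has infinite $A_K$-measure. Since $p^W(\cdot,o)$ is bounded below near $x$, the integral is infinite, a contradiction.
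\end{proof}

\subsection{An isoperimetric inequality}

Let $k_K(z,w)$ be the indicator that $z$ and $w$ are within distance $1$ in $U_K$, divided by the area of a hyperbolic unit ball. Since the hyperbolic plane is non-amenable, the operator with this kernel has norm $\rho<1$ on $L^2(A_K)$. Take $p_K=p^{U_K}$ from \eqref{eq:alloc}, and put
\begin{align*}
\mu_K(f)&=\int p_K(z,f)\,dA_K(z),\\
w_K(f,g)&=\iint p_K(z,f)\,k_K(z,w)\,p_K(w,g)\,dA_K(z)\,dA_K(w).
\end{align*}
Then $\mu_K(f)>0$ and $\sum_gw_K(f,g)=\mu_K(f)$. For an event $\mathcal E$ that may depend on a component $K$ and a triangle $f$, write
\[\nu(\mathcal E)=\E\sum_K\sum_fw_K(o,f)\,\mathbf 1_{\mathcal E}.\]
By Theorem~\ref{thm:finite}(a), $\nu$ is a finite measure.

\begin{lemma}\label{lem:iso}
Suppose that for each $K$ we are given, equivariantly, a family of disjoint sets of triangles, called $K$-blocks. Suppose also that each block is equivariantly assigned a finite nonempty set of triangles, its anchors. (A finite block can serve as its own set of anchors.) Then almost surely every $K$-block has finite $\mu_K$-mass, and
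\[\nu(o\text{ is in a $K$-block that does not contain }f)\ \ge\ (1-\rho)\,\nu(o\text{ is in a $K$-block}).\]
\end{lemma}

\begin{proof}
Let each triangle $g$ in a $K$-block send mass $\mu_K(g)$, divided evenly among the anchors of the block. The expected mass sent is at most $3\pi$. By the MTP, every triangle receives a finite mass, so every block $Z$ has $\mu_K(Z)<\infty$.

The function $u=\sum_{g\in Z}p_K(\cdot,g)$ satisfies $0\le u\le1$ and $\int u\,dA_K=\mu_K(Z)$. Therefore $\sum_{g,f\in Z}w_K(g,f)\le\rho\int u^2\,dA_K\le\rho\,\mu_K(Z)$, and
\[\sum_{g\in Z}\sum_{f\notin Z}w_K(g,f)\ge(1-\rho)\sum_{g\in Z}\mu_K(g).\]
Send the contribution of each $g\in Z$ to the two sides of this inequality to the anchors, and apply the MTP to both transports.
\end{proof}

\subsection{Nondegenerate ends are transient}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
One direction is Lemma~\ref{lem:point}. For the other, let $H_\delta(K)$ be the subgraph of $G$ induced on $\{f:\mu_K(f)\ge\delta\}$.

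We first show that every ray in $H_\delta(K)$ converges to the end of $K$. Fix $\ell$. For each boundary curve of $Y_\ell(K)$, the triangles lying entirely beyond it form a block, anchored at the vertices of the corresponding cycle. By Lemma~\ref{lem:iso}, each block contains only finitely many vertices of $H_\delta(K)$. By Lemma~\ref{lem:piece}, a ray converging to another end would eventually stay in one such block, for some $\ell$. This proves the claim.

Call $K$ \emph{bad} if its end is not transient. For bad $K$, every connected part of $H_\delta(K)$ is recurrent, by the claim and the existence of random rays in transient graphs. Under the finite measure $\E\sum_K\mathbf 1\{K\text{ bad},\,\mu_K(o)\ge\delta\}$, the connected part of $o$ is unimodular. Take an independent uniform spanning tree in each part. These trees have at most two ends. So if we delete each of their edges independently with probability $\eta>0$, all clusters are finite. With these clusters as blocks, Lemma~\ref{lem:iso} gives
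\[(1-\rho)\,\nu\big(K\text{ bad},\ o\in H_\delta(K)\big)\le\nu\big(K\text{ bad},\ o\in H_\delta(K),\ f\text{ is not in the cluster of }o\big).\]
Let $\eta\to0$ and then $\delta\to0$. The graphs $H_\delta(K)$ increase to the connected graph $G$, so the right side tends to $0$. Thus $\nu(K\text{ bad})=0$. Since $\mu_K(o)>0$ for all $K$, almost surely no component is bad.
\end{proof}

\section{Periodic approximations}\label{sec:approx}

\subsection{Planar covers of closed surfaces}

We need Fact~\ref{fact:maskit} for circle packings as well. We obtain packings as limits of circle domains, following the idea of Koebe \cite{Koe}.

\begin{proposition}\label{prop:periodic}
Let $\Sigma$ be a closed oriented surface with a simplicial triangulation, and let $\C$ be a finite family of disjoint simple closed curves avoiding the vertices. Then the cover $\tS$ defined by $\C$ has a realization of each kind on which $\Gamma$ acts by M\"obius transformations, with the following property. For every piece $Y$ of genus at least $2$, the group $\Gamma_Y$ preserves a closed round disc $D_Y$ disjoint from $\Omega$. The disc $D_Y$ lies on the same side of every lifted curve as $Y$, and it depends $\Gamma$-equivariantly on $Y$.
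\end{proposition}

\begin{proof}
In the conformal case, apply Fact~\ref{fact:maskit}. The limit set of $\Gamma_Y$ is a circle disjoint from $\Omega$, and we let $D_Y$ be the closed side that does not contain $\Omega$.

For packings, let $\Sigma_L$ be the bordered Riemann surface obtained by thickening the dual graph. We use a fixed hexagon for each triangle, and a rectangle of length $L$ and width $1$ for each edge. The boundary curves of $\Sigma_L$ correspond to the vertices of $\Sigma$, and we may assume that $\C$ lies in its interior. Apply Fact~\ref{fact:maskit} to the double of $\Sigma_L$. As the family of curves, take $\C$, its mirror image, and the boundary curves. A component of the preimage of $\Sigma_L$ is a copy of $\tS$ with a disc removed around each vertex, and its stabilizer is $\Gamma$.

The reflection of the double lifts to an anticonformal involution fixing any given lifted boundary curve. This involution normalizes the deck group and permutes the pieces. By the uniqueness in Fact~\ref{fact:maskit}, it is an anti-M\"obius transformation, so the curve is a round circle. We obtain disjoint round discs indexed by the vertices of $\tS$ and permuted by $\Gamma$. We also obtain a $\Gamma_Y$-invariant disc $D_Y^L$, disjoint from all of them, for each piece $Y$ of genus at least $2$.

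The discs of two adjacent vertices are joined by a curve family of modulus at least $L$, namely the segments crossing their rectangle. So the ring between them has modulus tending to $0$ as $L\to\infty$. Their inversive distance therefore tends to $1$, and their spherical distance tends to $0$ in any normalization. Three disjoint discs are determined by their inversive distances up to M\"obius transformations and reflection. We may thus normalize so that the discs of one triangle converge to three mutually tangent discs. By Lemma~\ref{lem:compact}, a subsequence converges to a circle packing of $\tS$.

Each element of $\Gamma$ maps these three discs to three discs with nondegenerate, mutually tangent limits. So the M\"obius transformations converge too, and the limit action is faithful. Along a further subsequence, $D_Y^L$ converges to a $\Gamma_Y$-invariant disc or point $D_Y$. It is not a point, because the stabilizer of a point is solvable and $\Gamma_Y$ is not. The interior of $D_Y$ misses the discs of the packing. If it met the carrier, it would lie in a single interstice. This interstice would be $\Gamma_Y$-invariant, whereas $\Gamma$ acts freely on the triangles. So $D_Y$ is disjoint from the open set $\Omega$.

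In both cases, the $\Gamma_Y$-orbit of a point of $Y$ accumulates on $\partial D_Y$. This gives the statement about sides.
\end{proof}

\subsection{A first unimodular realization}

We allow $G$ to carry a countable family of \emph{marks}, that is, equivariant functions on the triangles with finitely many values each. We always include enough marks to determine all decorations of $G$, for instance the digits of a Borel code for them. For every $\ell$, we also include the numbers of arcs of $\N_\ell$ cutting off the three vertices of the triangle.

\begin{lemma}\label{lem:approx}
For each $\ell$, and for any finitely many of the marks, there is a closed surface $\Sigma_\ell$, possibly disconnected, with a marked simplicial triangulation and a finite family $\C_\ell$ of disjoint simple closed curves, such that the following holds. A uniform triangle of $\Sigma_\ell$ can be coupled with $o$ so that, with probability at least $1-2/\ell$:
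\begin{enumerate}
\item[(i)] the balls of radius $2\ell$ around them agree, including the chosen marks and the curves of $\C_\ell$ and $\N_\ell$;
\item[(ii)] every closed walk of length at most $\ell$ in this ball lifts to closed walks in the cover $\tS_\ell$ defined by $\C_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nested}, each closed walk of length at most $\ell$ in $B(o,2\ell)$ is a product in $\pi_1(G)$ of conjugates of cycles of $\N_\ell$, boundaries of polygons, and their inverses. Choose $R\ge2\ell$ so large that, with probability at least $1-1/\ell$, all these identities can be written inside $B(o,R)$.

Apply Fact~\ref{fact:sofic} with the chosen marks and the arc counts of $\N_\ell$. Discard the parts of the approximating graph that do not decode properly. We get finitely many marked triangles, with most of their sides glued in pairs. Glue the remaining sides arbitrarily, respecting orientation, after adding a triangle if parity requires it.

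Since $T$ is simplicial, only a vanishing fraction of the edges are loops or have a parallel edge. Trisect these edges, and retriangulate each affected triangle by inserting an inner cycle and a central vertex. Also discard the connected parts with only two triangles. The result $\Sigma_\ell$ is simplicial, and only a vanishing fraction of the triangles has changed. If the approximation is good enough, the marked balls of radius $R+\ell$ agree with probability at least $1-1/\ell$.

In each triangle of $\Sigma_\ell$, draw the arcs prescribed by its marks. Join them across every edge where the two counts agree. Let $\C_\ell$ consist of the closed curves of length at most $\ell$ that arise. When the balls agree, (i) holds, and the identities above hold in $\Sigma_\ell$ too. This gives (ii).
\end{proof}

Let the chosen marks exhaust all marks as $\ell\to\infty$. Root $\tS_\ell$ at a lift $o$ of a uniform triangle of $\Sigma_\ell$, and give it a realization from Proposition~\ref{prop:periodic}. The result is unimodular, because the deck group acts freely with finite quotient and preserves the realization up to M\"obius transformations. By Lemma~\ref{lem:approx}, with probability tending to $1$ the ball of radius $\ell/2-1$ in $\tS_\ell$ agrees with the one in $G$. So the marked triangulations $\tS_\ell$ converge locally to $T$.

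Univalent maps normalized at three points form a compact family, by the theorems of Montel and Hurwitz. Normalized packings have convergent subsequences by Lemma~\ref{lem:compact}. Hence the realizations converge in distribution along a subsequence to a realization of $T$, jointly with the marks. Local limits preserve unimodularity, so we have proved the following.

\begin{proposition}\label{prop:first}
The triangulation $T$ has a unimodular realization of each kind.
\end{proposition}

\section{Making the components round}\label{sec:round}

Fix a unimodular realization $\varphi_0$ from Proposition~\ref{prop:first}. Until the last step of the proof, $K$ denotes a nondegenerate component of $\varphi_0$, and $\mu_K$ and $\nu$ are defined from $\varphi_0$. We repeat the construction of Section~\ref{sec:approx} with marks that remember these components, and follow the discs $D_Y$ into the limit.

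\subsection{Pointing at the pieces}

For each triangle $f$, list the nondegenerate components as $K_1(f),K_2(f),\dots$ in decreasing order of $\mu_K(f)$. The list may be finite or empty. Since $\sum_K\mu_K(f)<\infty$, every $K$ appears in it. Let $\depth_\ell(f,K)$ be the distance from $f$ to the set of triangles that meet $Y_\ell(K)$.

\begin{lemma}\label{lem:depth}
For every $i$, the probability that $K_i(o)$ exists and $\depth_\ell(o,K_i(o))>\ell/8$ tends to $0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $J=\lfloor\ell/8\rfloor$ and $0\le j<J$. For each boundary curve of $Y_\ell(K)$, the triangles beyond it of depth greater than $j$ form a block, anchored at the vertices of the corresponding cycle. Adjacent triangles of positive depth lie beyond the same curve. So if $o$ is in a block that does not contain $f$, then
\[\depth_\ell(o,K)-\dist(o,f)\le j<\depth_\ell(o,K).\]
This holds for at most $\dist(o,f)$ values of $j$. Summing Lemma~\ref{lem:iso} over $j$ gives
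\[(1-\rho)\,\nu\big(\depth_\ell(o,K)>J\big)\le\frac1J\int\min\{\dist(o,f),J\}\,d\nu.\]
The right side tends to $0$ by dominated convergence. Since $\mu_K(o)>0$ for all $K$, the lemma follows.
\end{proof}

If $\depth_\ell(f,K_i(f))\le\ell/8$, we choose a \emph{pointer} for $(f,i)$ at level $\ell$. It consists of a path in $G$ of length at most $\ell/8$ from $f$ to a triangle meeting $Y_\ell(K_i(f))$, together with one of the regions, cut out of that triangle by the curves, that lies in this piece. We add the following marks at each triangle $f$:
\begin{itemize}
\item the pointers, for all $\ell$ and $i$;
\item for all $i,j$ and every walk from $f$, ending at a triangle $g$, whether $K_i(f)=K_j(g)$;
\item for every $i$ and every cycle, specified by a walk from $f$, whether it belongs to $\N_m$ for each $m$, and on which of its sides $K_i(f)$ lies.
\end{itemize}
Construct $\Sigma_\ell$ by Lemma~\ref{lem:approx}, including among the chosen marks the pointers of level $\ell$ for $i\le\ell$.

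In $\tS_\ell$, the pointer for $(f,i)$ leads to a piece $Y(f,i)$. If this piece has genus at least $2$, let $D(f,i)$ be its disc from Proposition~\ref{prop:periodic}. In all other cases, including when there is no valid pointer, put $D(f,i)=\infty$. We normalize $D(f,i)$ at $f$ and regard it as an element of the one-point compactification of the space of closed round discs.

Pass to a subsequential limit. We obtain a unimodular triangulation $T$ with its original marks, a second realization $\varphi$, and an element $D(f,i)$ for all $f$ and $i$. From now on $\Omega$ is the domain filled by $\varphi$.

\begin{lemma}\label{lem:consistent}
Almost surely $D(f,i)$ depends only on $K=K_i(f)$; call it $D_K$. If $D_K\ne\infty$, then it is contained in the component of $\varphi$ that corresponds to the same end as $K$.
\end{lemma}

\begin{proof}
Fix $i,j,r$, let $\ell$ be large, and work on the event in Lemma~\ref{lem:approx}. Suppose that $f\in B(o,r)$ and $K_i(o)=K_j(f)=K$. By Lemma~\ref{lem:depth} we may assume that both pointers exist. Follow the first pointer backwards, then a shortest path from $o$ to $f$, then the second pointer. This gives a path $\beta$ in $X$ of length at most $\ell/2$, with both endpoints in $Y=Y_\ell(K)$.

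Each excursion of $\beta$ out of $Y$ leaves and returns through the same boundary curve. Together with the shorter arc of this curve, it forms a loop of length at most $\ell$. By Lemma~\ref{lem:approx}(ii), this loop lifts to a loop in $\tS_\ell$. So each lifted excursion returns through the same lifted curve, to the piece from which it left. Hence $Y(o,i)=Y(f,j)$, and in the limit $D(o,i)=D(f,j)$. This proves the first claim.

Suppose that $D_K\ne\infty$. The approximating discs avoid the approximating domains, so the interior of $D_K$ avoids $\Omega$. Since $\Omega$ is open, $D_K$ lies in a component of $\varphi$.

Fix a cycle $C\in\N_m$ near $o$. For $\ell\ge m$, the side of $C$ containing $K=K_i(o)$ is determined by the parity of the number of crossings of the pointer with the curve of $C$. For large $\ell$, the same parity determines on which side of the lift of $C$ the piece $Y(o,i)$ lies. By Proposition~\ref{prop:periodic}, the disc $D(o,i)$ lies on that side too. So in the limit $D_K$ lies on the same side of $C$ as the end of $K$. These cycles separate the end of $K$ from every other end, by Lemma~\ref{lem:piece}. This proves the second claim.
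\end{proof}

\subsection{The discs do not shrink away}

The next proof uses the fact that partitions into parts of bounded size pass to local limits, as in Schramm's work on hyperfinite graphs \cite{Sch}.

\begin{lemma}\label{lem:survive}
Almost surely $D_K\ne\infty$ for every $K$.
\end{lemma}

\begin{proof}
Fix integers $n,r$ and $\varepsilon>0$. For a piece $Y$ of $\tS_\ell$, let $F_Y$ be the set of triangles $f$ with $Y(f,i)=Y$ for some $i\le n$. Pointers have bounded length, so $\Gamma_Y$ acts on $F_Y$ freely with finitely many orbits. Each triangle lies in at most $n$ of these sets.

\smallskip\noindent\emph{Step 1: a partition into finite classes.}
We partition each $F_Y$ at random, independently for different pieces and with a $\Gamma$-invariant law.
\begin{itemize}
\item If $Y$ has genus $0$, then $F_Y$ is finite and forms a single class.
\item If $Y$ has genus $1$, then $F_Y$ is a finite union of copies of $\Gamma_Y\cong\mathbb Z^2$. We use a randomly translated grid of squares, so large that any two elements of $F_Y$ within distance $r$ are separated with probability at most $1/\ell$.
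\item If $Y$ has genus at least $2$, let $\Pi_Y\subset\mathbb H^3$ be the hyperbolic plane bounded by $\partial D_Y$. Let $x_f\in\mathbb H^3$ be the center of the ideal triangle spanned by the marked points of $f$. Take the Voronoi tessellation of a Poisson process of intensity $1$ on $\Pi_Y$. Two elements $f,g\in F_Y$ are in the same class if the orthogonal projections of $x_f$ and $x_g$ to $\Pi_Y$ lie in the same Voronoi cell. The cells are bounded and $\Gamma_Y$ acts properly on $\Pi_Y$, so the classes are finite.
\end{itemize}
In the last case, the normalized disc $D_Y$ is close to $\infty$ exactly when $x_o$ is far from $\Pi_Y$. The projection then contracts distances near $x_o$ by a factor tending to $0$. The distances from $x_o$ to $x_f$ for $f\in B(o,r)$ are tight, because the realizations converge. Two points of $\Pi_Y$ at small distance lie in different Voronoi cells with small probability. Consequently, in all three cases, the following event has probability $0$ in the limit: $D(o,i)=\infty$ and the partition of $F_{Y(o,i)}$ separates $o$ from an element of this set in $B(o,r)$.

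\smallskip\noindent\emph{Step 2: parts of bounded size.}
Let $Z$ be a class. Its $r$-neighborhood in the dual graph of $\tS_\ell$ is a finite planar graph with at most $3^{r+1}|Z|$ vertices and degrees at most $3$. By Fact~\ref{fact:sep}, we can delete vertices from it so that the remaining connected parts have at most $N=N(r,\varepsilon)$ vertices, and at most $\varepsilon|Z|$ elements of $Z$ lie within distance $r$ of a deleted vertex. Choose such a set uniformly, and refine $Z$ by the remaining connected parts, with deleted vertices as singletons.

An element of $Z$ that is not within distance $r$ of a deleted vertex stays together with all elements of $Z$ within distance $r$ of it. By the MTP, the expected number of pieces $Y$ such that $o\in F_Y$ and $o$ is within distance $r$ of a vertex deleted for its class is at most $\varepsilon n$.

For $i,j\le n$, declare $(f,i)$ and $(g,j)$ equivalent if $Y(f,i)=Y(g,j)$ and $f,g$ lie in the same part of the refined partition of this set $F_Y$. Pairs without a valid pointer are singletons. The equivalence classes have at most $Nn$ elements. Include this relation in the limit, passing to a further subsequence. This does not change the law of the other data, and the bound on the class sizes persists.

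\smallskip\noindent\emph{Step 3: the contradiction.}
In the limit, say that $f$ \emph{lists} $K$ if $K=K_i(f)$ for some $i\le n$. For each $K$ with $D_K=\infty$, the equivalence relation partitions the triangles that list $K$ into finite $K$-blocks. Let $\mathcal B$ be the event that, for some $K$ with $D_K=\infty$, the root and some $f\in B(o,r)$ both list $K$ but lie in different $K$-blocks. By the proof of Lemma~\ref{lem:consistent}, their pointers lead to the same piece with probability tending to $1$. So Steps 1 and 2 give $\P[\mathcal B]\le\varepsilon n$. By Lemma~\ref{lem:iso},
\[(1-\rho)\,\nu\big(D_K=\infty,\ o\text{ lists }K\big)\le\nu\big(f\notin B(o,r)\text{ or }f\text{ does not list }K\big)+\E\Big[\mathbf 1_{\mathcal B}\sum_K\mu_K(o)\Big].\]
The variable $\sum_K\mu_K(o)$ is integrable, so the last term tends to $0$ as $\varepsilon\to0$. Then let $r,n\to\infty$. We obtain $\nu(D_K=\infty)=0$, which proves the lemma.
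\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The construction applies to either kind of realization. By Theorem~\ref{thm:finite}(b), the nondegenerate components of $\varphi_0$ and those of $\varphi$ correspond to the same ends, namely the transient ones. By Lemmas~\ref{lem:consistent} and \ref{lem:survive}, each nondegenerate component of $\varphi$ contains an equivariantly selected disc $D_K$. By Theorem~\ref{thm:finite}(c), it is equal to that disc. Hence $\varphi$ fills a circle domain, and its discs are the components of the transient ends.
\end{proof}

\section{Unimodular planar graphs}\label{sec:graphs}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $H$ be the given graph. By \cite{Tim}, it has a unimodular planar combinatorial embedding. Each face is a closed walk of length at least $3$ or a bi-infinite walk. For each step of such a walk, add a new vertex inside the face. Join it to the two endpoints of the step, and to the new vertices of the previous and next steps. This lines the face with a collar of triangles, bounded on the inside by a cycle or a bi-infinite path.

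Fill a cycle by joining it to one more vertex. Fill a path as follows. Choose one of its two classes of alternate vertices uniformly, join consecutive chosen vertices, and repeat with the new path forever. Almost surely each vertex is chosen only finitely many times, and the triangles fill a half-plane.

We obtain a simplicial triangulation $T$ that contains $H$ as an induced subgraph. Its surface is planar, because every compact part of it lies in a thickened finite plane subgraph of $H$ with some boundary curves capped by discs. There are three triangles per directed edge of $H$ on average. Since $H$ has finite expected degree, moving the root to a triangle makes $T$ unimodular with finite expected degree.

Apply Theorem~\ref{thm:main} and move the root back to $H$. The discs of the vertices of $H$ form a unimodular packing with contact graph $H$. The conformal embedding restricts to the required drawing of $H$.
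\end{proof}

\begin{remark}
Theorem~\ref{thm:finite}(b) shows that the set of ends which become discs does not depend on any choice. For one or two ends the whole realization in Theorem~\ref{thm:main} is unique, by \cite{HS93}. We have not proved uniqueness for infinitely many ends. We do not know whether two unimodular realizations of the same kind that fill circle domains must have the same law.
\end{remark}

\end{document}
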